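\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\MSW}{MSW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bangle functions and the generic basis]{A short proof that bangle functions are the generic basis for surfaces with boundary}
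\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bSig$ be a possibly punctured marked surface with non-empty boundary. Geiss, Labardini-Fragoso and Wilson proved that, for every tagged triangulation of $\bSig$, the bangle functions of Musiker--Schiffler--Williams are the generic Caldero--Chapoton functions of the associated Jacobian algebra, and have the same $F$-polynomials. We give a short proof. The case-by-case comparison of band graphs under flips is replaced by two identities between $2\times2$ matrices. For each closed curve we start from a triangulation in which the generic module is uniserial. Neither tameness nor the representation theory of gentle and skewed-gentle algebras is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bases from topology and from representation theory}
A basic problem about a cluster algebra is to complete its cluster monomials to a natural basis. For a surface with boundary, topology offers three candidates: bracelets, bands and bangles. Bracelets are theta functions \cite{MQ}. In the absence of punctures, bands form the common triangular basis \cite{QS}. Bangles form the generic basis of Geiss--Leclerc--Schr\"oer \cite{GLeS}. This last fact was shown in \cite{GLS22} for unpunctured surfaces, and by Geiss, Labardini-Fragoso and Wilson \cite{GLW} in general. Our purpose is to give a simpler proof of their theorem.

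\subsection{Bangle functions}
Throughout, $\bSig=(\Sigma,\mathbb M,\mathbb P)$ is a marked surface in the sense of \cite{FST} with $\partial\Sigma\neq\varnothing$. Here $\mathbb M$ is the set of marked points on the boundary and $\mathbb P$ is the set of punctures. Its coefficient-free cluster algebra and upper cluster algebra are $\mathcal A(\bSig)$ and $\mathcal U(\bSig)$. As in \cite{GLS20}, linear spans of functions are taken over $\mathbb Q$.

An \emph{essential loop} is a simple closed curve that does not bound a disc with at most one puncture. A \emph{laminate} is a tagged arc or an essential loop, up to isotopy. Two laminates are \emph{compatible} if they are compatible tagged arcs, or if one is an essential loop and they can be made disjoint. A \emph{lamination} is a finite multiset of pairwise compatible laminates.

Given a tagged triangulation $T$, each laminate $\alpha$ has a generating function for matchings of a graph, in variables $x_k,y_k$ with $k\in T$ \cite{MSW11,MSW13,Wi}. Setting all $y_k=1$ gives the \emph{bangle function} $\MSW(T,\alpha)$, and setting all $x_k=1$ gives a polynomial $F_{T,\alpha}$. Both are extended multiplicatively to laminations. The set of all $\MSW(T,L)$ is denoted by $\mathcal B^\circ(\bSig,T)$.

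\subsection{Generic Caldero--Chapoton functions}
Let $B(T)=(b_{jk})$ be the exchange matrix of $T$. Let $A(T)$ be the complex Jacobian algebra of the quiver with potential attached to $T$ in \cite{CL,La}. It is finite-dimensional. We orient its quiver as in \cite{GLW}, with $[b_{jk}]_+=\max(b_{jk},0)$ arrows $k\to j$.

A \emph{decorated module} $\cM=(M,\mathbf v)$ consists of a finite-dimensional left $A(T)$-module and a vector $\mathbf v\in\mathbb N^T$. With $S_k$ the simple modules and $\hat y_k=\prod_jx_j^{b_{jk}}$, put
\begin{align*}
g_k(\cM)&=\dim\Ext^1(S_k,M)-\dim\Hom(S_k,M)+v_k,\\
F_{\cM}&=\sum_{\be}\chi(\Gr_{\be}(M))\,\by^{\be},\qquad CC(\cM)=\bx^{\bg(\cM)}F_{\cM}(\hat\by),\\
E(\cM,\cN)&=\dim\Hom(M,N)+\dimv M\cdot\bg(\cN).
\end{align*}
The functions $CC(\cM)$ span the \emph{Caldero--Chapoton algebra} $\mathcal C_{A(T)}$.

An irreducible component $Z$ of a variety of decorated modules is \emph{$\tau^-$-regular} if the orbit of a general $\cM\in Z$ has codimension $E(\cM,\cM)$ in $Z$. We write $\bg(Z)$, $F_Z$ and $CC(Z)$ for the generic values on $Z$. The set of all $CC(Z)$ with $Z$ $\tau^-$-regular is denoted by $\mathcal B_{A(T)}$.

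\subsection{Statement of the main result}
Laminations are classified by their shear coordinates $\Sh_T(L)\in\ZZ^T$, and $\tau^-$-regular components by their $g$-vectors. So there is a unique bijection $\pi_T$ from laminations to $\tau^-$-regular components with
\[
\bg(\pi_T(L))=\Sh_T(L).
\]
This equation also characterizes the map $\pi_T$ of \cite{GLW23,GLW}.

\begin{thm}[{\cite[Theorem 6.3]{GLW}}]\label{thm:main}
Let $T$ be any tagged triangulation of $\bSig$.
\begin{itemize}
\item[(a)] Every lamination $L$ satisfies
\[
F_{T,L}=F_{\pi_T(L)}\qquad\text{and}\qquad \MSW(T,L)=CC(\pi_T(L)).
\]
\item[(b)] $\mathcal B^\circ(\bSig,T)=\mathcal B_{A(T)}$, and this set is a basis of $\mathcal C_{A(T)}$.
\item[(c)] If $\mathbb P=\varnothing$ or $|\mathbb M|\geq2$, it is a basis of $\mathcal A(\bSig)=\mathcal U(\bSig)$.
\end{itemize}
\end{thm}

\begin{rmk}
(1) We keep the plan of \cite{GLW}: verify (a) for a closed curve in one triangulation, and carry it along flips with the recursion of Derksen--Weyman--Zelevinsky. The treatment of arcs is also taken from \cite{GLW}, as is the deduction of the basis statements from \cite{GLS20}.

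(2) The Combinatorial Key Lemma of \cite{GLW} is proved by tabulating matchings and $h$-vectors for eight local configurations before and after a flip, and $g$-vectors for six more. We use instead that a band graph polynomial is a trace. The trace formula in shear coordinates and its invariance under ideal flips are classical; see Fock--Goncharov \cite[\S12]{FG}. It was related to band graphs by Musiker--Williams \cite{MW}, and to band modules of unpunctured surfaces by Allegretti \cite{Al}. We prove the tagged version that we need. The two recursions then have to be compared only up to a monomial, so $h$-vectors of band graphs never appear.

(3) For the initial triangulation, \cite{GLW} distinguishes two topological cases. It uses the tameness of $A(T)$ and theorems on homomorphisms and quiver Grassmannians of band modules. We use one construction and one tangent space computation, and all our quiver Grassmannians are points or empty.

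(4) The proof in \cite{GLW} also rests on the main theorem of \cite{GLW23}, which depends on a description of the $\tau$-regular components of skewed-gentle algebras. We do not use that theorem. The part of it that is needed here is Proposition~\ref{prop:orth}, which follows from a short stability argument.
\end{rmk}

\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:comp} fix conventions and state the general results that we quote. Section~\ref{sec:adapted} computes the generic module of an essential loop in a suitable triangulation. Section~\ref{sec:key} treats flips. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:appl} records a consequence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triangulations and shear coordinates}
We refer to \cite{FST} for the following facts. Any two tagged triangulations of $\bSig$ are connected by flips. A tagged triangulation $T$ determines an ideal triangulation $T^\circ$ and a bijection $T\to T^\circ$, and we give corresponding arcs the same name. The folded side $r$ and the loop $\ell$ of a self-folded triangle correspond to two tagged arcs that differ only in their tags at the enclosed puncture. Switching all tags at a puncture commutes with flips and preserves $B(T)$ and $T^\circ$. It interchanges the roles of $r$ and $\ell$ if the puncture is enclosed by a self-folded triangle, and otherwise preserves the bijection.

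Each triangle of $T^\circ$, self-folded or not, has three sides and three angles. We regard an angle as an \emph{arrow} from one side to the next in counterclockwise order. If $j,k$ are not folded sides, then
\[
b_{jk}=\#\{\text{arrows }k\to j\}-\#\{\text{arrows }j\to k\}.
\]
The row and column of $B(T)$ at a folded side $r$ are those at its loop $\ell$. For each self-folded triangle set
\[
X_\ell=x_\ell x_r,\qquad Y_r=y_r/y_\ell .
\]
In all other cases set $X_t=x_t$ and $Y_t=y_t$. For a boundary segment set $X_t=1$.

If $T'$ is the flip of $T$ at $k$, the new arc is again called $k$, and the variables of $T'$ are
\begin{equation}\label{eq:ymut}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}

As in \cite{GLW}, $\Sh_T$ denotes the mirror image of the shear coordinates of Fomin--Thurston. It is an additive bijection from laminations to $\ZZ^T$, and it sends an arc $k\in T$ to the unit vector $\be_k$. The vectors $\bg=\Sh_T(L)$ and $\bg'=\Sh_{T'}(L)$ satisfy
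\begin{equation}\label{eq:gmut}
g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(0,g_k)\quad(j\ne k).
\end{equation}
See \cite[Theorems 13.5 and 13.6]{FT} and \cite[\S\S4--5]{Re}.

\subsection{Band graphs}\label{ssec:band}
Let $\alpha$ be an essential loop in minimal position with respect to $T^\circ$. This means that each of its segments in a triangle joins two different sides. Let $t_1,\dots,t_d$ be the arcs that it crosses, in cyclic order. The segment between crossings $i$ and $i+1$ cuts off an angle of a triangle $\Delta_i$, and so gives an arrow between $i$ and $i+1$. We obtain a quiver $C(T,\alpha)$ on $\ZZ/d$ whose underlying graph is a cycle. A set $J$ of its vertices is \emph{closed} if $i\in J$ and $i\to j$ imply $j\in J$.

The curve never cuts off the angle between the two folded sides of a self-folded triangle, since the innermost such segment would close up around the puncture. So each visit to a self-folded triangle contributes three vertices
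\begin{equation}\label{eq:visit}
\ell\longrightarrow r\longrightarrow\ell .
\end{equation}
Sources and sinks of $C(T,\alpha)$ are the $Z$-shaped and $S$-shaped crossings, and the shear coordinates of $\alpha$ at $r$ and $\ell$ are equal. Thus the definition of $\Sh_T(\alpha)$ reads
\begin{equation}\label{eq:shear}
\bx^{\Sh_T(\alpha)}=\prod_{i\text{ source}}X_{t_i}\Big/\prod_{i\text{ sink}}X_{t_i}.
\end{equation}
Define $\bc=\bc_T(\alpha)$ by $\by^{\bc}=\prod_iY_{t_i}$. By \eqref{eq:visit}, $c_k$ is the number of crossings of $\alpha$ with the tagged arc $k$.

We recall the band graph from \cite{MSW13} and \cite[\S3]{MW}. The \emph{tile} $G_i$ is the quadrilateral with diagonal $t_i$ formed by copies of $\Delta_{i-1}$ and $\Delta_i$. Call a side $s$ of $G_i$ \emph{positive} if $t_i\to s$ and \emph{negative} if $s\to t_i$. Gluing each $G_i$ to $G_{i+1}$ along the third side of $\Delta_i$ gives the band graph. Omitting the gluing of $G_d$ to $G_1$ gives a planar bipartite \emph{snake graph}, with two copies of the \emph{cut edge}. Its negative boundary edges form the \emph{minimal matching} $P_-$.

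A \emph{good matching} $P$ arises from a perfect matching $\bar P$ of the snake graph that contains a copy of the cut edge, by deleting one such copy. Let $J(P)$ be the set of tiles enclosed by the symmetric difference of $\bar P$ and $P_-$. The generating function of $\alpha$ is
\[
\frac1{X_{t_1}\cdots X_{t_d}}\sum_{P\text{ good}}\ \prod_{s\in P}X_s\prod_{i\in J(P)}Y_{t_i}.
\]

The next lemma is essentially in \cite[\S\S5--6]{MSW13}. We include a proof that allows self-folded triangles.

\begin{lem}\label{lem:band}
Let $\alpha$ be an essential loop.
\begin{itemize}
\item[(a)] $F_{T,\alpha}=\sum_{J\text{ closed}}\prod_{i\in J}Y_{t_i}$.
\item[(b)] $F_{T,\alpha}$ is a polynomial with constant term $1$, all of whose monomials divide $\by^{\bc}$. For each self-folded triangle, $F_{T,\alpha}$ and $\by^{\bc}$ are symmetric in $y_r,y_\ell$.
\item[(c)] $\MSW(T,\alpha)=\bx^{\Sh_T(\alpha)}F_{T,\alpha}(\hat\by)$ and $B(T)\bc=-2\Sh_T(\alpha)$.
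\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\partial G_i$ be the formal sum of the positive sides of $G_i$ minus its negative sides. Signs alternate around a tile, and the tiles are the bounded faces of a planar bipartite graph. So the integer combinations of edges with total multiplicity $1$ at every vertex are exactly the sums $P_-+\sum n_i\partial G_i$ with $n_i\in\ZZ$.

An arrow $i\to j$ of $C(T,\alpha)$ accounts for three edges of the band graph:
\begin{itemize}
\item a positive side $t_j$ of $G_i$, of multiplicity $n_i$;
\item a negative side $t_i$ of $G_j$, of multiplicity $1-n_j$;
\item the common side, which is negative in $G_i$ and positive in $G_j$, of multiplicity $n_j-n_i$.
\end{itemize}
The last count also holds for the cut edge after one copy is deleted. So we have a good matching exactly when $(n_i)$ is the indicator function of a closed set, and this set is $J(P)$.

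(b) A closed set meets the three vertices \eqref{eq:visit} in a final segment, which contributes $1$, $y_\ell$, $y_r$ or $y_ry_\ell$. The two middle cases are interchanged by adding or removing the middle vertex, and this preserves closedness.

(c) The $X$-weight of $\partial G_i$ is $Y_{t_i}$ evaluated at $\hat\by$. Indeed, for a folded side both equal $1$. For any other arc this is the definition of $B(T)$, since a self-folded triangle contributes $X_r/X_r$.

For $J=\varnothing$ the good matching has weight $\prod_{i\to j}X_{t_i}$, and for $J=\ZZ/d$ it has weight $\prod_{i\to j}X_{t_j}$. After division by $\prod X_{t_i}$ these become $\bx^{\Sh_T(\alpha)}$ and $\bx^{-\Sh_T(\alpha)}$, by \eqref{eq:shear}. The first gives the formula for $\MSW(T,\alpha)$. Their ratio gives $\hat\by^{\bc}=\bx^{-2\Sh_T(\alpha)}$.
\end{proof}

\section{\texorpdfstring{$\tau^-$}{Tau}-regular components and their mutations}\label{sec:comp}

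\subsection{General kernels and direct sums}
Let $A=A(T)$. We compose paths like functions and write $(-)^*$ for the $\CC$-dual, so that $I_k=(e_kA)^*$ is the injective envelope of $S_k$. Open subsets of components are taken to be unions of orbits. We say that a module \emph{lies in} such a subset if it is isomorphic to the module underlying one of its points.

\begin{thm}[{Plamondon \cite[Theorem 1.2 and \S2]{Pl}; see also \cite[\S5]{CLS}}]\label{thm:Pl}
The map $Z\mapsto\bg(Z)$ is a bijection from $\tau^-$-regular components to $\ZZ^T$. If $\bg(Z)=\bg$ and $\mathcal O\subseteq Z$ is dense and open, then the kernel of a general homomorphism
\[
\bigoplus_kI_k^{[-g_k]_+}\longrightarrow\bigoplus_kI_k^{[g_k]_+}
\]
lies in $\mathcal O$.
\end{thm}

Let $e(Z,Z')$ be the generic value of $E(\cM,\cN)+E(\cN,\cM)$ on $Z\times Z'$.

\begin{thm}[{\cite[Theorem 1.3]{CLS}}]\label{thm:sum}
If $Z_1,\dots,Z_n$ are $\tau^-$-regular components and $e(Z_i,Z_j)=0$ for $i\neq j$, then $\overline{Z_1\oplus\dots\oplus Z_n}$ is a $\tau^-$-regular component.
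\end{thm}

\subsection{Mutations}
The next proposition collects known results in the form we need.

\begin{prop}\label{prop:mut}
Let $T'$ be the flip of $T$ at $k$, let $L,L'$ be laminations, and put $\bg=\Sh_T(L)$.
\begin{itemize}
\item[(a)] Mutation at $k$ takes a general point of $\pi_T(L)$ to a general point of $\pi_{T'}(L)$.
\item[(b)] $F_{\pi_{T'}(L)}(\by')=(y_k')^{[g_k]_+}(1+y_k)^{g_k}F_{\pi_T(L)}(\by)$.
\item[(c)] $e(\pi_{T'}(L),\pi_{T'}(L'))=e(\pi_T(L),\pi_T(L'))$.
\end{itemize}
\end{prop}

\begin{proof}
The quiver with potential of $T'$ is right-equivalent to the mutation of that of $T$ \cite[Theorem 8.1]{La}. Mutation takes a general point $\cM$ of a $\tau^-$-regular component to a general point $\cM'$ of a $\tau^-$-regular component \cite{GLS20}; compare \cite[Theorem 1.3]{Pl}. Put $h_k=-\dim\Hom(S_k,M)$. By \cite[Lemma 5.2]{DWZ2},
\[
(1+y_k)^{h_k}F_{\cM}(\by)=(1+y_k')^{h_k-g_k}F_{\cM'}(\by'),
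\]
and $\bg(\cM')$ is given by \eqref{eq:gmut} with $h_k$ in place of $\min(0,g_k)$.

The two injectives in Theorem~\ref{thm:Pl} have no common summand, so any map between them kills the socle. Hence $h_k=\min(0,g_k)$, and (a) and (b) follow. Part (c) holds because $E(\cM,\cN)+E(\cN,\cM)$ is invariant under mutation \cite[Theorem 7.1]{DWZ2}.
\end{proof}

\section{Adapted triangulations and uniserial modules}\label{sec:adapted}

\subsection{The triangulation}
Let $\alpha$ be an essential loop and fix $m\in\mathbb M$. A \emph{stem} is a simple path from $m$ to $\alpha$ whose interior avoids $\alpha$, the boundary and the punctures. Going out along a stem, around $\alpha$ and back gives a simple loop $\gamma$ based at $m$. It is an arc or a boundary segment. Its two ends enclose a \emph{sector} at $m$. Let $\Delta$ denote the triangle adjacent to $\gamma$ on the side of this sector, in any triangulation having $\gamma$ as an edge. Let $q$ be the vertex of $\Delta$ opposite to $\gamma$.

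Call such an ideal triangulation \emph{adapted} if it has no self-folded triangles and $q$ is not a puncture of valency $2$.

\begin{lem}\label{lem:adapted}
Every stem admits an adapted triangulation.
\end{lem}

\begin{proof}
Cut $\bSig$ along $\gamma$ if $\gamma$ is an arc. Since $\alpha$ is essential, no piece is a once-punctured monogon. So each piece has a triangulation without self-folded triangles \cite[Lemma 2.13]{FST}. Glue them back together. No puncture has valency $1$, so there are no self-folded triangles.

If $q$ is a puncture of valency $2$, the two triangles at $q$ form a punctured digon. Its sides are $\gamma$ and an arc whose two ends lie inside the sector at $m$. Flipping that arc raises the valency of $q$ and lowers the valency of no puncture.
\end{proof}

Fix an adapted triangulation $T$. List the ends of arcs inside the sector as $t_1,\dots,t_d$, and put $t_0=t_{d+1}=\gamma$. An arc may occur twice in the list. Choose the direction so that the angles in the sector are arrows
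\[
a_i\colon t_{i+1}\to t_i\qquad(0\leq i\leq d).
\]
The triangle $\Delta$ has three distinct sides $\gamma,t_1,t_d$. Its angles are $a_0$, $a_d$, and an arrow $a\colon t_d\to t_1$ at $q$.

The curve $\alpha$ crosses the sector and closes up through $\Delta$, parallel to $\gamma$. So $C(T,\alpha)$ consists of the path $d\to\dots\to1$ and one more arrow $d\to1$. By \eqref{eq:shear} and Lemma~\ref{lem:band},
\begin{equation}\label{eq:fan}
\Sh_T(\alpha)=\be_{t_d}-\be_{t_1},\qquad F_{T,\alpha}=\sum_{i=0}^dy_{t_1}\cdots y_{t_i}.
\end{equation}

\subsection{The generic module}
We compute $A=A(T)$ from the unreduced potential, which has the same Jacobian algebra \cite[Proposition 4.5]{DWZ1}. Its quiver has all angles as arrows, where an angle touching a boundary segment is read as $0$. The potential is the sum of the triangles and of non-zero multiples of the cycles around the punctures \cite[\S3]{La}.

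The relations are therefore as follows. Let $uv$ be a path formed by two angles of a triangle, and let $p$ be the vertex of its third angle. Then
\begin{equation}\label{eq:rel}
uv=0\quad\text{if }p\in\mathbb M,\qquad uv=\kappa_p\,\sigma\quad\text{if }p\in\mathbb P.
\end{equation}
Here $\kappa_p\in\CC^*$, and $\sigma$ is the path formed by all the other angles at $p$. Its leftmost arrow is $\bar u$, the other arrow with the same head as $u$.

Put $\omega=a_1\cdots a_{d-1}$, and for $\lambda\in\CC$ define
\[
f_\lambda=a-\lambda\omega\in e_{t_1}Ae_{t_d},\qquad V_\lambda=e_{t_1}A/f_\lambda A,\qquad M_\lambda=V_\lambda^*.
\]
Thus $M_\lambda$ is the kernel of the map $I_{t_1}\to I_{t_d}$ given by $f_\lambda$.

\begin{prop}\label{prop:base}
After discarding finitely many values of $\lambda$, the following hold.
\begin{itemize}
\item[(a)] $M_\lambda$ is uniserial, and its submodules have dimension vectors $\be_{t_1}+\dots+\be_{t_i}$ for $0\le i\le d$.
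\item[(b)] The modules $M_\lambda$ are pairwise non-isomorphic.
\item[(c)] Given a dense open subset of $\pi_T(\alpha)$, all but finitely many $M_\lambda$ lie in it.
\end{itemize}
In particular, $F_{\pi_T(\alpha)}=F_{T,\alpha}$.
\end{prop}

\begin{proof}
(a) For $1\le i\le d$, let $z_i\in V_\lambda e_{t_i}$ be the class of $a_1\cdots a_{i-1}$, so that $z_1$ is the generator. We claim that the $z_i$ form a basis of $V_\lambda$, and that the only non-zero products of a $z_i$ with an arrow are
\begin{equation}\label{eq:action}
z_ia_i=z_{i+1}\quad(i<d),\qquad z_1a=\lambda z_d .
\end{equation}

The arrows with head $t_i$ are $a_i$ and $\bar a_i$, and $\bar a_1=a$. Since $a_0$ is an angle at $m\in\mathbb M$, we have $aa_d=0$. So $z_da_d=0$ when $\lambda\neq0$. Next, $a_i$ and $\bar a_{i+1}$ are angles of one triangle, so \eqref{eq:rel} gives
\[
a_i\bar a_{i+1}=\bar a_iw_i\qquad(1\leq i<d)
\]
for some $w_i\in A$, possibly zero. For $i=1$ the vertex $p$ in \eqref{eq:rel} is $q$. If $q$ is a puncture, it has valency at least $3$, so $\sigma$ begins with $a\bar a_d$. In either case we may take $w_1=\bar a_dw_1'$. Induction now gives
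\[
z_i\bar a_i=\lambda\,z_d\bar a_d\,w_1'w_2\cdots w_{i-1}\qquad(2\le i\le d).
\]
For $i=d$ this says $z_d\bar a_d(1-\lambda w)=0$, where $w\in A$ does not depend on $\lambda$. As $A$ is finite-dimensional, $1-\lambda w$ is invertible for all but finitely many $\lambda$. For these $\lambda$ we get $z_i\bar a_i=0$ for all $i\geq2$. So the $z_i$ span $V_\lambda$ and the arrows act as claimed.

To see that the $z_i$ are independent, use \eqref{eq:action} to define an action of the arrows on a vector space with basis $z_1,\dots,z_d$. A path of positive length acts as zero unless it is $a$ or a subpath of $\omega$. No such path occurs in \eqref{eq:rel}. Indeed, consecutive arrows of $\omega$ lie in different triangles, all its arrows are angles at the boundary point $m$, and $\sigma=a$ would make $q$ a puncture of valency $2$. We have thus defined a $d$-dimensional quotient of $V_\lambda$, which proves the claim.

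Every arrow sends $z_i$ into the span of the later basis vectors, and $z_ia_i=z_{i+1}$. So the submodules of $V_\lambda$ are the spans of $z_{i+1},\dots,z_d$ for $0\le i\le d$. Dualizing gives (a).

(b) The other ends of the arcs $t_1$ and $t_d$ bound the angle $a$. So they lie in the sector exactly when $a=a_j$ for some $j$, and then $1<j<d-1$. In that case $V_\mu e_{t_1}$ has basis $z_1,z_j$, the space $V_\mu e_{t_d}$ has basis $z_d,z_{j+1}$, and in $V_\mu$ we have
\begin{equation}\label{eq:f}
z_1f_\lambda=(\mu-\lambda)z_d,\qquad z_jf_\lambda=z_{j+1}.
\end{equation}
Otherwise the same holds with $z_j$ and $z_{j+1}$ omitted. Thus $f_\lambda$ maps $V_\mu e_{t_1}$ bijectively to $V_\mu e_{t_d}$ if and only if $\mu\neq\lambda$.

(c) We use the tangent space to an orbit of presentations, as in \cite{DF}. Put $H=e_{t_1}Ae_{t_d}$, $R=e_{t_1}Ae_{t_1}$ and $R'=e_{t_d}Ae_{t_d}$. Then $H/f_\lambda R'=V_\lambda e_{t_d}$. By \eqref{eq:f}, this space is spanned by the image of $Rf_\lambda$ and the class $z_d$ of $\omega$. Hence
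\[
H=Rf_\lambda+f_\lambda R'+\CC\omega .
\]
This says that the map
\[
R^\times\times R'^\times\times\CC\longrightarrow H,\qquad(u,v,\lambda)\longmapsto uf_\lambda v
\]
has surjective differential at $(1,1,\lambda)$, so it is dominant. Therefore any dense open subset of $H=\Hom(I_{t_1},I_{t_d})$ contains some $uf_\lambda v$ for all but finitely many $\lambda$. The kernel of $uf_\lambda v$ is isomorphic to $M_\lambda$, and Theorem~\ref{thm:Pl} gives (c).

Finally, by (a) the non-empty quiver Grassmannians of $M_\lambda$ are points, and $F_{M_\lambda}$ is the polynomial in \eqref{eq:fan}.
\end{proof}

\section{The Trace Lemma}\label{sec:key}

In this section the $y_k$ are positive real numbers, so square roots are unambiguous.

\begin{lem}[Trace Lemma]\label{lem:trace}
Let $\alpha$ be an essential loop, let $T'$ be the flip of a tagged triangulation $T$ at $k$, and let $\by'$ be given by \eqref{eq:ymut}. Then
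\[
(\by')^{-\bc_{T'}(\alpha)/2}\,F_{T',\alpha}(\by')=\by^{-\bc_T(\alpha)/2}\,F_{T,\alpha}(\by).
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to an ideal flip.}
By Lemma~\ref{lem:band}(b), neither side changes if we switch the tags at a puncture in both $T$ and $T'$. So we may assume that the only notched arcs of $T$ are those representing loops of self-folded triangles, and that $k$ is not a folded side. Then $T'^\circ$ arises from $T^\circ$ by changing the diagonal of a quadrilateral.

Number its sides $s_1,\dots,s_4$ so that its triangles are
\begin{align*}
&s_1\to s_2\to k\to s_1,\qquad s_3\to s_4\to k\to s_3&&\text{in }T^\circ,\\
&s_2\to s_3\to k\to s_2,\qquad s_4\to s_1\to k\to s_4&&\text{in }T'^\circ.
\end{align*}
Different sides may be the same arc. Put
\[
y=y_k,\qquad\rho_1=\rho_3=1+y,\qquad\rho_2=\rho_4=\frac y{1+y}.
\]
The reverse flip has the same description with the indices shifted by one. It has $y^{-1}$ in place of $y$, and it attaches the factor $\rho_i^{-1}$ to the side $s_i$.

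\smallskip
\emph{Step 2: the change of variables.}
We have $Y_k=y$ and $Y_k'=y^{-1}$. We claim that
\begin{equation}\label{eq:Ymut}
Y'_t=Y_t\prod_{i:\,s_i=t}\rho_i\qquad(t\neq k).
\end{equation}
If $t$ is folded in neither triangulation, then the indices $i$ with $s_i=t$ all have the same parity, and \eqref{eq:Ymut} is \eqref{eq:ymut}. If $t$ is folded with loop $\ell\neq k$, then no $s_i$ equals $t$, and $Y'_t=Y_t$ because $b_{kt}=b_{k\ell}$. In the remaining case $t$ is folded with loop $k$ in exactly one of the two triangulations, which by symmetry we may take to be $T^\circ$. Then $b_{kt}=0$, so
\[
Y'_t=y'_t=y_t=Y_t\,y=Y_t\rho_1\rho_2 .
\]

\smallskip
\emph{Step 3: two matrix identities.}
Let
\[
D(z)=\begin{pmatrix}z^{-1/2}&0\\0&z^{1/2}\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Put $K_i=U$ if the arrow of $C(T,\alpha)$ in $\Delta_i$ is $i\to i+1$, and $K_i=U^\top$ otherwise. Then
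\[
\by^{-\bc/2}F_{T,\alpha}=\tr\big(D(Y_{t_1})K_1\cdots D(Y_{t_d})K_d\big).
\]
Indeed, expanding the trace amounts to choosing the set $J$ of crossings at which the second diagonal entry is used. The zeros of the $K_i$ remove exactly the sets that are not closed, and Lemma~\ref{lem:band}(a) applies.

Cut $\alpha$ at its crossings with arcs other than $k$. Segments outside the quadrilateral contribute the same matrices for $T$ and $T'$. A segment inside it runs from some $s_i$ to some $s_j$ with $i\neq j$. Let $K_{ij}$ and $K'_{ij}$ be its contributions for $T$ and $T'$, including any crossing with the diagonal. Assign each factor $D(\rho_i)$ coming from \eqref{eq:Ymut} to the segment that meets the side $s_i$. It then suffices to show
\[
D(\rho_i)K'_{ij}D(\rho_j)=K_{ij}.
\]
Reversing the segment transposes this equation. Shifting the indices by one gives the corresponding equation for the reverse flip. So only $(i,j)=(1,2)$ and $(2,4)$ need checking:
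\begin{gather*}
D(1+y)\cdot UD(y^{-1})U\cdot D\Big(\frac y{1+y}\Big)=U,\\
D\Big(\frac y{1+y}\Big)\cdot U^\top D(y^{-1})U\cdot D\Big(\frac y{1+y}\Big)=UD(y)U^\top .
\end{gather*}
Both are immediate, because $UD(y^{-1})U$, $U^\top D(y^{-1})U$ and $UD(y)U^\top$ are $y^{-1/2}$ times
\[
\begin{pmatrix}y&1+y\\0&1\end{pmatrix},\qquad
\begin{pmatrix}y&y\\y&1+y\end{pmatrix},\qquad
\begin{pmatrix}1+y&y\\y&y\end{pmatrix},
\]
respectively.
\end{proof}

\section{Bangle functions are generic}\label{sec:main}

\subsection{The bangle function of a single laminate}

\begin{prop}\label{prop:single}
For every laminate $\alpha$ and every tagged triangulation $T$, we have $F_{T,\alpha}=F_{\pi_T(\alpha)}$ and $\MSW(T,\alpha)=CC(\pi_T(\alpha))$.
\end{prop}

\begin{proof}
Let $\alpha$ be a tagged arc. In a triangulation containing $\alpha$, its component is the negative simple $(0,\be_\alpha)$. By Proposition~\ref{prop:mut}(a), a general point of $\pi_T(\alpha)$ is obtained from it by mutations. This decorated module has the $g$-vector and $F$-polynomial of the cluster variable of $\alpha$ \cite[Theorem 5.1]{DWZ2}. So its Caldero--Chapoton function is that cluster variable \cite[Corollary 6.3]{FZ}. The matching formulas of \cite{MSW11,Wi} compute the same cluster variable and $F$-polynomial.

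Let $\alpha$ be an essential loop. By Lemma~\ref{lem:band}(c) it suffices to prove the first equality. It holds for an adapted triangulation by Proposition~\ref{prop:base}. Assume that it holds for $T$, and let $T'$ be the flip of $T$ at $k$. Put $\bg=\Sh_T(\alpha)$ and $\bc=\bc_T(\alpha)$.

Write $\doteq$ for equality up to a monomial in $\by'$ with exponents in $\frac12\ZZ$. By \eqref{eq:ymut}, $y_j\doteq(1+y_k)^{b_{kj}}$ for all $j$. So Lemma~\ref{lem:band}(c) gives
\[
\by^{-\bc/2}\doteq(1+y_k)^{-(B(T)\bc)_k/2}=(1+y_k)^{g_k}.
\]
The Trace Lemma and Proposition~\ref{prop:mut}(b) now yield
\[
F_{T',\alpha}(\by')\doteq(1+y_k)^{g_k}F_{T,\alpha}(\by)=(1+y_k)^{g_k}F_{\pi_T(\alpha)}(\by)\doteq F_{\pi_{T'}(\alpha)}(\by').
\]
Both ends are polynomials in $\by'$ with constant term $1$, so they are equal. Since flips connect all tagged triangulations, we are done.
\end{proof}

\subsection{Compatible laminates have orthogonal components}

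\begin{prop}\label{prop:orth}
If $\alpha$ and $\beta$ are compatible laminates, possibly equal, then $e(\pi_T(\alpha),\pi_T(\beta))=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mut}(c) we may choose $T$. If both laminates are arcs, choose $T$ containing both. The components are then negative simples, and the claim is clear.

If $\alpha$ is an essential loop, then the modules in $\pi_T(\alpha)$ have dimension vector $\bc_T(\alpha)$, by comparing top monomials in Proposition~\ref{prop:single}. If moreover $\beta$ is an arc, choose $T\ni\beta$. Then $e(\pi_T(\alpha),\pi_T(\beta))$ is the $\beta$-entry of $\bc_T(\alpha)$, which is $0$.

Now let $\alpha,\beta$ be disjoint essential loops, taking parallel copies if they are isotopic. Follow a path from $m$ until it first meets $\alpha\cup\beta$, say in $\alpha$. This is a stem whose loop $\gamma$ misses $\beta$. Choose $T$ adapted to it. By Lemma~\ref{lem:band}(c) and the skew-symmetry of $B(T)$,
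\[
\bc_T(\alpha)\cdot\Sh_T(\beta)+\bc_T(\beta)\cdot\Sh_T(\alpha)=0.
\]
Let $N$ be a general module in $\pi_T(\beta)$. As $\dim\Hom$ is upper semicontinuous, it suffices to show that
\[
\Hom(M_\lambda,N)=\Hom(N,M_\lambda)=0
\]
for all but finitely many $\lambda$.

For a dimension vector $\mathbf n$ put $\theta(\mathbf n)=n_{t_1}-n_{t_d}$. Call a module \emph{semistable} if $\theta$ vanishes on it and is non-negative on its submodules. The semistable modules form a full abelian subcategory whose objects have finite length \cite{Ki}. In the list $t_1,\dots,t_d$, the arc $t_1$ occurs in position $1$ and the arc $t_d$ in position $d$. Any other occurrences are in positions $j$ and $j+1$, respectively. So by Proposition~\ref{prop:base}(a), $\theta$ vanishes on $M_\lambda$ and is positive on its proper non-zero submodules. Thus the $M_\lambda$ are pairwise non-isomorphic simple objects of this category.

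We claim that $N$ is semistable. Since $\beta$ misses $\gamma$, each of its segments in $\Delta$ cuts off the angle $a$. These arrows of $C(T,\beta)$ map the crossings with $t_d$ bijectively to the crossings with $t_1$. So $\theta(\dimv N)=0$, and by Lemma~\ref{lem:band}(a), $\theta\geq0$ on every exponent of $F_{T,\beta}=F_N$.

The submodules of $N$ on which $\theta$ is minimal are closed under sums, because $\theta(N_1+N_2)+\theta(N_1\cap N_2)=\theta(N_1)+\theta(N_2)$. The largest of them is therefore the only submodule with its dimension vector, and this vector is an exponent of $F_N$ (compare \cite{Fe}). Hence the minimum is non-negative, which proves the claim.

A non-zero map between $M_\lambda$ and $N$, in either direction, makes $M_\lambda$ a composition factor of $N$ in the category of semistable modules. This happens for only finitely many $\lambda$.
\end{proof}

\subsection{Main result}

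\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $L$ consist of $\alpha_1,\dots,\alpha_n$, listed with multiplicity. By Proposition~\ref{prop:orth} and Theorem~\ref{thm:sum},
\[
Z=\overline{\pi_T(\alpha_1)\oplus\dots\oplus\pi_T(\alpha_n)}
\]
is a $\tau^-$-regular component. Its $g$-vector is $\sum\Sh_T(\alpha_i)=\Sh_T(L)$, so $Z=\pi_T(L)$. The functions $F$ and $CC$ are multiplicative on direct sums \cite[Proposition 3.2]{DWZ2}. So (a) follows from Proposition~\ref{prop:single}.

(b), (c) Since $\pi_T$ is bijective, (a) gives $\mathcal B^\circ(\bSig,T)=\mathcal B_{A(T)}$. The basis statements now follow as in \cite{GLW}, from four known results.
\begin{itemize}
\item[(i)] $\mathcal A(\bSig)\subseteq\mathcal C_{A(T)}\subseteq\mathcal U(\bSig)$ \cite{CLS}.
\item[(ii)] For some non-degenerate potential on the quiver of $T$, the generic functions form a basis of the Caldero--Chapoton algebra \cite[Corollary 6.14]{GLS20}. A non-degenerate potential is unique up to right-equivalence, unless $\bSig$ is the unpunctured torus with $|\mathbb M|=1$ \cite[Theorem 1.4]{GLS16}.
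\item[(iii)] If $\mathbb P=\varnothing$ and $|\mathbb M|=1$, the bangle functions form a basis of $\mathcal A(\bSig)=\mathcal U(\bSig)$ \cite{CaLS}.
\item[(iv)] If $|\mathbb M|\geq2$, then $\mathcal A(\bSig)=\mathcal U(\bSig)$ \cite[Theorems 4.1 and 10.6]{Mu}.
\end{itemize}
Part (b) follows from (ii), and for the exceptional torus from (i) and (iii). Part (c) follows from (b) together with (i), (iii) and (iv).
\end{proof}

\section{An application and open problems}\label{sec:appl}

Lemma~\ref{lem:band}(a) and Proposition~\ref{prop:single} give the following form of \cite[Corollary 7.1]{GLW} for closed curves.

\begin{cor}
Let $\alpha$ be an essential loop, $T$ a tagged triangulation and $M$ a general module in $\pi_T(\alpha)$. Then $\dimv M=\bc_T(\alpha)$, and $\chi(\Gr_{\be}(M))$ is the number of closed sets $J$ of $C(T,\alpha)$ with $\prod_{i\in J}Y_{t_i}=\by^{\be}$.
\end{cor}

We have described $M$ itself only for adapted triangulations, and we have not considered surfaces with empty boundary. The two problems posed in \cite[\S7]{GLW} are therefore not settled here.

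\end{document}
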